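\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{dfn}{Definition}[section]
\newtheorem{thm}[dfn]{Theorem}
\newtheorem{prop}[dfn]{Proposition}
\newtheorem{cor}[dfn]{Corollary}
\newtheorem{rem}[dfn]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\x}{{\bf x}}
\newcommand{\y}{{\bf y}}
\newcommand{\z}{{\bf z}}
\newcommand{\vv}{{\bf v}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\tm}{t_{\max}}

\begin{document}

\title{A short proof of blow-up rates for ODEs\\ shadowing trajectories at infinity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Matsue's description of blow-up solutions that shadow a trajectory at infinity, for autonomous and nonautonomous ODEs.
A suitable choice of amplitude turns the asymptotic formulas into identities and leaves one integral to estimate.
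Finite-time blow-up and its rate are obtained under weaker hypotheses.
The formula for individual components is obtained with a corrected phase, and a planar cubic system shows that the correction is necessary.
For normally hyperbolic invariant manifolds, a three-term inequality for one scalar function replaces invariant foliations, smooth linearization and all assumptions on the dichotomy spectrum.
It gives a two-sided type-I rate, which answers a question of Matsue.
\end{abstract}

\section{Introduction}

A solution of an ODE blows up if it becomes unbounded in finite time, and the basic problems are to detect this and to find the rate.
When the vector field has an asymptotic scaling symmetry, both can be approached through {\em dynamics at infinity}.
One embeds the phase space so that infinity becomes a hypersurface, the {\em horizon}, and rescales time so that the flow extends to it.
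Elias and Gingold \cite{EG} treated critical points at infinity of polynomial systems in this way.
Matsue \cite{Mat2018} treated hyperbolic equilibria and periodic orbits for asymptotically quasi-homogeneous systems, and the embedding used below is that of Matsue and Takayasu \cite{MT}.

The main theorem of \cite{Mat} allows an arbitrary trajectory on the horizon.\footnote{It is Theorem 4.1 there, and its nonautonomous counterpart is Theorem 5.1. Numbers refer to the arXiv version.}
It says that a solution shadowing such a trajectory exponentially fast blows up.
If moreover the distance to the horizon has an exact exponential order, the blow-up rate is $(\tm-t)^{-1/k}$ up to a subexponential factor.
The proof estimates an integral for the remaining time.
Applying the theorem to normally hyperbolic invariant manifolds (NHIMs) takes much more work in \cite{Mat}: stable foliations, a discrete dichotomy spectrum, and smooth linearization under a non-resonance condition.
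In the nonautonomous case the vector field is also modified and the manifold is doubled to remove its boundary.
The subsequent papers \cite{MatNA, MatOsc} build on this description for equilibria and periodic orbits, and we know of no later proof of it.

We simplify both stages.
\begin{itemize}
\item {\em The general theorem} (Theorems \ref{thm-main} and \ref{thm-nonaut}).
We use the same integral as \cite{Mat}, but choose the amplitude in advance so that the formulas for the solution are exact.
No asymptotic relations have to be composed, and the rate turns out to be independent of the shadowing hypothesis.
The proof takes about ten lines.
\item {\em Its application to NHIMs} (Theorem \ref{thm-NH} and Corollary \ref{cor-nonaut}).
This is the larger saving.
The reciprocal $\kappa$ of the defining function of the horizon satisfies
$\kappa(\tau+L)+\kappa(\tau-L)\ge 3\kappa(\tau)$
for a fixed $L$ and all large $\tau$.
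This gives blow-up and the rate, with no subexponential factor and with none of the tools listed above.
\end{itemize}

Two points in the printed statements need attention.
First, the last assertion of the main theorem evaluates the shadowed trajectory at a constant multiple of $-\ln(\tm-t)$.
{\em In this form it is false}, even for a hyperbolic periodic orbit (Section \ref{sec-ex1}).
We prove it with the constant $\bar c$ replaced by $\bar c+o(1)$, and with an additive error that also covers the zeros of the profile.
Second, the convergence in the nonautonomous theorem must include the variable $t$, as it does in the proof in \cite{Mat} (Section \ref{sec-ex2}).

Several ingredients are known.
The identity $\dot\kappa=G\kappa$ is from \cite[Section 2]{KMOT}.
Exponential bounds on the time integral appear in the work of Drivas and Mailybaev on homogeneous fields \cite[Section 3]{DM}.
For periodic orbits, a periodic amplitude and the associated nonlinear change of time are constructed in \cite{MatOsc}.
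Growth in at least one time direction is a classical expression of hyperbolicity (cf. \cite{Mane}), and the iteration of a three-term inequality is familiar from three-annulus arguments (cf. \cite{Simon}).
We have not seen these last two ideas applied to the horizon.

Sections \ref{sec-pre1} and \ref{sec-pre2} fix the setting.
Section \ref{sec-NH} treats autonomous systems and Section \ref{sec-nonaut} nonautonomous ones.
Section \ref{sec-ex} contains the two counterexamples.
Appendix \ref{sec-app} recovers the spectral criterion of \cite{Mat} without linearization.
It is the only place where a proof relies on a cited theorem.

\section{Preliminaries 1: normally hyperbolic invariant manifolds}
\label{sec-pre1}

We need only a part of normal hyperbolicity.
Let $\varphi^\sigma$ be the local flow of a $C^1$ vector field defined near a compact invariant set $M\subset\R^n$.

\begin{dfn}[Hyperbolic splitting]\rm
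\label{dfn-split}
A {\em hyperbolic splitting over $M$ with center $E^c$} is a continuous, $D\varphi^\sigma$-invariant splitting $T_M\R^n=E^c\oplus E^s\oplus E^u$ such that, for some $C,\mu>0$,
\begin{equation}
\label{hyp}
\|D\varphi^{\sigma}|_{E^s}\|\le Ce^{-\mu\sigma},\qquad
\|D\varphi^{-\sigma}|_{E^u}\|\le Ce^{-\mu\sigma}\qquad(\sigma\ge0).
\end{equation}
\end{dfn}

Every compact NHIM \cite{HPS} has such a splitting with $E^c=TM$.
We impose no growth condition on $E^c$, and $M$ may have a boundary or fail to be a manifold.

\section{Preliminaries 2: dynamics at infinity}
\label{sec-pre2}

\subsection{Asymptotically quasi-homogeneous systems}

Fix $\alpha\in\mathbb{Z}_{\ge0}^n\setminus\{0\}$ and $k>0$.
Put $I_\alpha=\{i\mid\alpha_i>0\}$ and $\Lambda_\alpha={\rm diag}(\alpha_1,\dots,\alpha_n)$.
Let $c$ be the least common multiple of the positive $\alpha_i$, and set
\[
\beta_i=c/\alpha_i\quad(i\in I_\alpha),\qquad
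p(\y)=\Big(\sum_{i\in I_\alpha}y_i^{2\beta_i}\Big)^{1/2c}.
\]
Let $U\subset\R^n$ be a domain in which the coordinates indexed by $I_\alpha$ are unrestricted and the others range over an open set.
We consider
\begin{equation}
\label{ODE}
\y'=f(\y),\qquad \y(t_0)=\y_0\in U,
\end{equation}
where $f$ is $C^1$ and {\em asymptotically quasi-homogeneous of type $\alpha$ and order $k+1$}.
This means that each $r^{-(k+\alpha_j)}f_j(r^{\Lambda_\alpha}\x)$ converges as $r\to\infty$, locally uniformly on $\{\x\in U\mid p(\x)>0\}$.

\subsection{The embedding and the desingularized vector field}

Put
\[
w(\x)=1-p(\x)^{2c},\qquad \kappa=1/w,\qquad
\D=\{\x\in U\mid w>0\},\qquad \E=\{\x\in U\mid w=0\}.
\]
The set $\E$ is the {\em horizon}.
The relations
\begin{equation}
\label{embed}
y_i=x_i/w^{\alpha_i},\qquad\text{and hence}\qquad p(\y)=p(\x)/w,
\end{equation}
define a bijection between $\x\in\D$ and $\y\in U$, since $p(\x)/w$ increases from $0$ to $\infty$ with $p(\x)$.
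The map $\y\mapsto\x$ is the {\em quasi-parabolic embedding}.
Set
\[
\tilde f_j=w^{k+\alpha_j}f_j(\y),\qquad
G=\sum_{j\in I_\alpha}\frac{x_j^{2\beta_j-1}}{\alpha_j}\tilde f_j,\qquad
q=1-\frac{2c-1}{2c}\,w .
\]
These functions extend continuously to $\D\cup\E$, and so does the {\em desingularized vector field}
\[
\dot\x=\frac{d\x}{d\tau}=g(\x)=q\tilde f-G\Lambda_\alpha\x .
\]
Since $q-p(\x)^{2c}=w/2c$, its solutions satisfy
\begin{equation}
\label{wdot}
\dot w=-2c\big(qG-p(\x)^{2c}G\big)=-Gw,
\qquad\text{that is,}\qquad \dot\kappa=G\kappa\ \text{ in }\D .
\end{equation}
It follows that $\dot y_j=\kappa^{\alpha_j}(\dot x_j+\alpha_jGx_j)=qw^kf_j(\y)$.
So trajectories in $\D$ are the solutions of \eqref{ODE} under the change of time $dt=qw^k\,d\tau$.

From now on $\x(\tau)\in\D$, $\tau\ge0$, is the image of a solution $\y$, and we write $w(\tau)$ for $w(\x(\tau))$, and similarly for other functions.
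If $w(\tau)\to0$, then $p(\y)\to\infty$, so the solution cannot be continued past $\lim_{\tau\to\infty} t(\tau)$.
Its maximal existence time is then given by
\begin{equation}
\label{time}
\tm-t=\int_\tau^\infty q\,w^k\,d\tilde\tau,\qquad\text{where}\quad \frac1{2c}\le q\le1 .
\end{equation}
We say that $\y$ {\em blows up} if $p(\y)\to\infty$ and $\tm<\infty$.
The notation $a\asymp b$ means that $a/b$ eventually lies between two positive constants.

\section{Normally hyperbolic blow-up}
\label{sec-NH}

We first prove the general theorem and then turn to invariant manifolds.
For a blow-up solution, $s=-\ln(\tm-t)$ increases to $\infty$ with $\tau$ and can be used as a parameter.
We {\em define} the amplitude by
\[
C_0(s)=(\tm-t)^{1/k}/w .
\]
Then \eqref{embed} reads, with no error terms,
\begin{equation}
\label{exact}
p(\y)=C_0(s)\,p(\x)\,(\tm-t)^{-1/k},\qquad
y_i=C_0(s)^{\alpha_i}\,x_i\,(\tm-t)^{-\alpha_i/k}.
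\end{equation}
So the only quantity to estimate is $C_0$.

\begin{thm}[Blow-up: a general description]
\label{thm-main}
Consider the following two conditions.
\begin{itemize}
\item[\rm(S)] There are a trajectory $\x_\gamma(\tau)$ of $g$ in $\E$ and $\lambda_0>0$ such that $\|\x(\tau)-\x_\gamma(\tau)\|=O(e^{-\lambda_0\tau})$.
\item[\rm(R)] There is $\lambda>0$ such that, as $\tau\to\infty$, $e^{(\lambda+\epsilon)\tau}w(\tau)$ tends to $\infty$ for every $\epsilon>0$ and to $0$ for every $\epsilon<0$.
\end{itemize}
\begin{enumerate}
\item Under {\rm(S)}, the solution $\y$ blows up.
\item Under {\rm(R)}, the solution $\y$ blows up, and as $t\to\tm-0$,
\[
p(\y(t))\sim C_0(s)(\tm-t)^{-1/k},\qquad \ln C_0(s)=o(s).
\]
Moreover $\tau=(\bar c+o(1))s$, where $\bar c=1/(k\lambda)$.
\item Under {\rm(S)} and {\rm(R)}, for every $i$ and with this $\tau=(\bar c+o(1))s$,
\begin{equation}
\label{profile}
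y_i(t)=C_0(s)^{\alpha_i}\big\{x_{\gamma,i}(\tau)+O(e^{-\lambda_0\tau})\big\}(\tm-t)^{-\alpha_i/k}.
\end{equation}
\end{enumerate}
\end{thm}

\begin{proof}
1. The function $w$ is a polynomial in the $x_i$ with $i\in I_\alpha$, and these lie in $[-1,1]$ on $\D\cup\E$.
So $w$ is Lipschitz there.
It vanishes at $\x_\gamma(\tau)$, hence $w(\tau)=O(e^{-\lambda_0\tau})$ and the integral \eqref{time} converges.

2. Let $0<\epsilon<\lambda$.
For all large $\tau$ we have $e^{-(\lambda+\epsilon)\tau}\le w\le e^{-(\lambda-\epsilon)\tau}$, so \eqref{time} gives
\[
\frac{e^{-k(\lambda+\epsilon)\tau}}{2ck(\lambda+\epsilon)}\le \tm-t\le\frac{e^{-k(\lambda-\epsilon)\tau}}{k(\lambda-\epsilon)} .
\]
Thus $\tm<\infty$, and both $s/k$ and $-\ln w$ equal $\lambda\tau+o(\tau)$.
Their difference $\ln C_0=-\ln w-s/k$ is therefore $o(\tau)=o(s)$.
Since $p(\x)\to1$, the first identity in \eqref{exact} gives the rate.

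3. Insert (S) in the second identity in \eqref{exact}.
\end{proof}

\begin{rem}[Comparison with the printed statement]\rm
\label{rem-printed}
Theorem 4.1 of \cite{Mat} assumes (S), and then (R) with $\lambda=\lambda_0$.
Its assertions on $\tm$ and $p(\y)$ are contained in items 1 and 2, because $\ln C_0(s)=o(s)$ means that $C_0(s)^{\pm1}=o(e^{\epsilon s})$ for every $\epsilon>0$.
Its last assertion is that, for some constant $\bar c>0$,
\begin{equation}
\label{printed}
y_i(t)\sim C_0(s)^{\alpha_i}\,x_{\gamma,i}(\bar c s)\,(\tm-t)^{-\alpha_i/k}
\qquad\text{if }x_{\gamma,i}(\tau)\not\to0 .
\end{equation}
Formula \eqref{profile} gives this relation, with $\bar c+o(1)$ in place of $\bar c$, along any set of times on which $x_{\gamma,i}(\tau)$ stays away from zero.
It gives \eqref{printed} verbatim when $x_{\gamma,i}$ has a nonzero limit.
The proof in \cite{Mat} also reaches only $s/k=\lambda\tau+o(\tau)$, and Section \ref{sec-ex1} shows that this remainder cannot be dropped.
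\end{rem}

\begin{rem}[Directional embeddings]\rm
For a directional embedding \cite[Appendix A]{Mat}, relation \eqref{embed} holds with one $x_{i_0}$ fixed at $\pm1$ and with $w$ the coordinate that vanishes on the horizon, and $q=1$.
The proof is unchanged, except that the factor $p(\x)$ in \eqref{exact} need not tend to $1$ and must be kept.
\end{rem}

Near a NHIM, neither (S) nor (R) has to be verified.
As normal hyperbolicity presupposes, we assume in the next theorem that $g$ extends to a $C^1$ vector field near $M$, with local flow $\varphi^\sigma$.

\begin{thm}[Normally hyperbolic blow-up]
\label{thm-NH}
Let $M\subset\E$ be a compact invariant set with a hyperbolic splitting whose center is tangent to $\E$, for instance a compact NHIM contained in $\E$.
If ${\rm dist}(\x(\tau),M)\to0$, then $w(\tau)$ decays exponentially, $\y$ blows up, and $C_0(s)\asymp1$.
In particular,
\[
p(\y(t))\asymp(\tm-t)^{-1/k}\qquad\text{as }t\to\tm-0 .
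\]
\end{thm}

\begin{proof}
Put $\Gamma(\sigma,\x)=\int_0^\sigma G(\varphi^{\tilde\sigma}\x)\,d\tilde\sigma$.
For each $\sigma$ this is continuous on a neighborhood of $M$ in $\D\cup\E$, and there \eqref{wdot} gives
\begin{equation}
\label{cocycle}
w(\x)=e^{\Gamma(\sigma,\x)}\,w(\varphi^\sigma\x).
\end{equation}
Let $\z\in M$ and $dw_\z(\vv)>0$.
Put $\x=\z+h\vv$ in \eqref{cocycle}, divide by $h$, and let $h\downarrow0$.
Since $w(\z)=w(\varphi^\sigma\z)=0$, continuity of $\Gamma$ suffices to obtain
\begin{equation}
\label{tangent}
dw_\z(\vv)=e^{\Gamma(\sigma,\z)}\,dw_{\varphi^\sigma\z}\big(D\varphi^\sigma(\z)\vv\big).
\end{equation}
The vector $\vv=-\Lambda_\alpha\z/2c$ satisfies $dw_\z(\vv)=1$, so $dw_\z\ne0$ and \eqref{tangent} extends to all vectors by linearity.

Split this particular vector as $\vv^c+\vv^s+\vv^u$.
The three parts are bounded uniformly in $\z\in M$, and $dw_\z(\vv^c)=0$.
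For $L>0$, apply \eqref{tangent} to $\vv^s$ with $\sigma=L$ and to $\vv^u$ with $\sigma=-L$.
By \eqref{hyp},
\[
1=dw_\z(\vv^s)+dw_\z(\vv^u)\le C'e^{-\mu L}\big(e^{\Gamma(L,\z)}+e^{\Gamma(-L,\z)}\big),
\]
with $C'$ independent of $\z$ and $L$.
Fix $L$ so large that $e^{\mu L}>3C'$.
The sum in parentheses then exceeds $3$ on $M$, and hence near $M$.
By \eqref{cocycle},
\begin{equation}
\label{three}
\kappa(\tau+L)+\kappa(\tau-L)\ge3\kappa(\tau)\qquad\text{for all large }\tau .
\end{equation}

Since $\kappa(\tau)\to\infty$, there is a $\tau_1$ with $\kappa(\tau_1)\ge\kappa(\tau_1-L)$ such that \eqref{three} holds on $[\tau_1,\infty)$.
Write $\kappa_j=\kappa(\tau_1+jL)$.
If $j\ge0$ and $\kappa_j\ge\kappa_{j-1}$, then $\kappa_{j+1}\ge3\kappa_j-\kappa_{j-1}\ge2\kappa_j$.
By induction, $\kappa_{j+1}\ge2\kappa_j$ for all $j\ge0$.
Along the trajectory $|G|\le K$ for some $K>0$, so $\kappa$ changes by a factor of at most $e^{K\sigma}$ in time $\sigma$.
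Consequently
\[
e^{-K\sigma}\le\frac{w(\tau+\sigma)}{w(\tau)}\le2e^{2KL}\,2^{-\sigma/L}\qquad(\tau\ge\tau_1,\ \sigma\ge0).
\]
So $w$ decays exponentially and $\tm<\infty$.
By \eqref{time},
\[
C_0(s)^k=\int_0^\infty q(\tau+\sigma)\Big(\frac{w(\tau+\sigma)}{w(\tau)}\Big)^k d\sigma ,
\]
which lies between two positive constants.
The rate follows from \eqref{exact}.
\end{proof}

\begin{rem}\rm
This contains the blow-up assertion of \cite[Corollary 4.3]{Mat}.
The other assertion there, that a solution in $W^s_{\rm loc}(M)$ satisfies (S), is the classical stable foliation theorem \cite{HPS}, which we neither use nor reprove.
Whenever (S) is available, \eqref{exact} gives the formula \eqref{profile} as well, now with $C_0\asymp1$.
Here $\tau\asymp s$, because $ds/d\tau=q/C_0^k$.
\end{rem}

\section{Nonautonomous blow-up}
\label{sec-nonaut}

For $\y'=f(t,\y)$, adjoin the equation $t'=1$ and give $t$ the weight $0$, as in \cite{Mat}.
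Assume that the extended system is asymptotically quasi-homogeneous of type $(0,\alpha)$ and order $k+1$.
Everything above then applies, with phase variable $(t,\x)$.
The $t$-component of $g$ is $qw^k$, which vanishes on $\E$.
Hence every trajectory in $\E$ has the form $(\bar t,\x_\gamma(\tau))$ with $\bar t$ constant.

\begin{thm}[Nonautonomous blow-up: a general description]
\label{thm-nonaut}
Let $(\bar t,\x_\gamma(\tau))$ be a trajectory in $\E$ with $\|\x(\tau)-\x_\gamma(\tau)\|\to0$.
\begin{enumerate}
\item If $t(\tau)\to\bar t$, then $\y$ blows up at $\tm=\bar t$.
\item If {\rm(R)} holds, then so do the conclusions of items 2 and 3 of Theorem \ref{thm-main}, the error term in \eqref{profile} being $O(\|\x(\tau)-\x_\gamma(\tau)\|)$.
\end{enumerate}
\end{thm}

\begin{proof}
As $w$ is Lipschitz, $w(\tau)\to0$, and so $\tm=\lim t(\tau)$.
This proves item 1.
Item 2 is item 2 of Theorem \ref{thm-main} together with \eqref{exact}.
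\end{proof}

The invariant manifolds that arise here are tubes $M\subset\E$ over a compact interval of values of $t$ \cite[Assumption 5.2]{Mat}.
They have a boundary, but Theorem \ref{thm-NH} applies to them as it stands.
The case used in all the examples of \cite{Mat} comes with an explicit constant.

\begin{cor}[A curve of equilibria]
\label{cor-nonaut}
Let $M=\{(t,\x_*(t))\mid t\in I\}\subset\E$ be a normally hyperbolic curve of equilibria over a compact interval $I$, with $g$ of class $C^1$ near $M$.
Suppose that ${\rm dist}((t(\tau),\x(\tau)),M)\to0$.
Then $\y$ blows up, $G_*=G(\tm,\x_*(\tm))$ is positive, {\rm(R)} holds with $\lambda=G_*$, and for every $i$,
\[
y_i(t)=\big\{x_{*,i}(\tm)+o(1)\big\}\big(kG_*(\tm-t)\big)^{-\alpha_i/k}.
\]
\end{cor}

\begin{proof}
By Theorem \ref{thm-NH}, $\tm<\infty$ and $w$ decays exponentially.
Since $t\to\tm$, we have $\x\to\x_*(\tm)$ and $G\to G_*$.
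By \eqref{wdot}, $\ln w=-G_*\tau+o(\tau)$, which forces $G_*>0$ and gives (R).
Finally $d(w^k)/dt=-kG/q\to-kG_*$, so $w^k\sim kG_*(\tm-t)$.
Insert this in \eqref{embed}.
\end{proof}

This is \cite[Corollary 5.5]{Mat} without its $C^4$ and Sternberg--Sell hypotheses.

\section{Examples}
\label{sec-ex}

The two examples justify the two points raised in the introduction.

\subsection{A periodic orbit with a nonlinear phase}
\label{sec-ex1}

Consider in $\R^2$ the system
\[
\y'=y_1^2\,\y+\|\y\|^2J\y,\qquad J(y_1,y_2)=(-y_2,y_1).
\]
Here $\alpha=(1,1)$, $k=2$, $c=1$, and $p$ is the Euclidean norm.
On the unit circle $\E$ we have $G=x_1^2$ and $g=J\x$.
So $\E$ is a periodic orbit, and by \eqref{wdot} it is hyperbolic with multiplier $e^{-\pi}$.

In polar coordinates $r'=r^3\cos^2\theta$ and $\theta'=r^2$.
The solution starting at $(1,0)$ satisfies
\[
r=e^{\theta/2+(\sin2\theta)/4},\qquad
\tm-t=e^{-s(\theta)}=\int_\theta^\infty e^{-\vartheta-(\sin2\vartheta)/2}\,d\vartheta .
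\]
Thus $s'>0$ and $s(\theta+2\pi)=s(\theta)+2\pi$.
The function $s$ is not affine, because the integrand is not a pure exponential.

We check the hypotheses.
Since $r\ge1$, the norm $\|\x\|$ is bounded below, and $w=\|\x\|/r\asymp e^{-\theta/2}$.
Also $\dot\theta=qw^2r^2=(1-w/2)(1-w)$, so $d\tau/d\theta=1+O(e^{-\theta/2})$.
Hence $\theta=\tau+\phi+O(e^{-\tau/2})$ for a constant $\phi$.
So (S) and (R) hold with $\lambda_0=\lambda=1/2$ and $\x_\gamma(\tau)=(\cos(\tau+\phi),\sin(\tau+\phi))$, and $x_{\gamma,1}\not\to0$.

Suppose that \eqref{printed} holds for $i=1$, for some $\bar c>0$ and some function $C_0$ with $p(\y)\sim C_0(s)(\tm-t)^{-1/2}$.
Dividing the two relations gives
\[
\cos\theta-\cos(\bar c\,s(\theta)+\phi)\to0\qquad\text{as }\theta\to\infty .
\]
Choose integers $m_j\to\infty$ with ${\rm dist}(\bar c\,m_j,\mathbb{Z})\to0$, and evaluate at $\theta+2\pi m_j$.
In the limit, $\cos\theta=\cos(\bar c\,s(\theta)+\phi)$ for every $\theta\ge0$.
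Differentiating and squaring gives $\bar c\,s'(\theta)=1$ wherever $\sin\theta\ne0$.
So $s$ is affine, a contradiction.

The argument works for any constant in place of $\phi$, so a shift of the phase does not repair \eqref{printed}.
Note also that $(\tm-t)\,p(\y)^2=1/s'(\theta)$ is periodic and not constant.
Hence $C_0$ need not converge in Theorem \ref{thm-NH}.

\subsection{Convergence must include the time variable}
\label{sec-ex2}

The hypothesis displayed in \cite[Theorem 5.1]{Mat} involves only the $\x$-component, while its proof also uses $t(\tau)\to\bar t$.
The latter is needed.
The equation $y'=e^{-t}y^2$ has extended type $(0,1)$ and $k=1$, and every point $(\bar t,1)$ is an equilibrium on $\E$.
The solution $y=e^t$ satisfies $x(\tau)\to1$ as $\tau\to\infty$, but it exists for all $t$.

\section*{Conclusion}

Once the amplitude is defined by $C_0=(\tm-t)^{1/k}/w$, the general description of blow-ups reduces to one estimate of the integral \eqref{time}.
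Near a NHIM, the same integral is controlled by the inequality \eqref{three}.

The conclusion of \cite{Mat} asks whether the blow-up rate along a NHIM is still determined when the base set carries several ergodic measures, or when (R) fails.
By Theorem \ref{thm-NH} it is: $p(\y)$ always has the exact order $(\tm-t)^{-1/k}$.

\begin{thebibliography}{99}

\bibitem{DM}
T.~D. Drivas and A.~A. Mailybaev,
``Life after death'' in ordinary differential equations with a non-Lipschitz singularity,
arXiv:1806.09001.

\bibitem{EG}
U.~Elias and H.~Gingold,
Critical points at infinity and blow up of solutions of autonomous polynomial differential systems via compactification,
{\em J. Math. Anal. Appl.} 318 (2006), 305--322.

\bibitem{HPS}
M.~W. Hirsch, C.~C. Pugh and M.~Shub,
{\em Invariant Manifolds},
Lecture Notes in Math. 583, Springer, 1977.

\bibitem{KMOT}
H.~Kodani, K.~Matsue, H.~Ochiai and A.~Takayasu,
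Multi-order asymptotic expansion of blow-up solutions for autonomous ODEs. II -- Dynamical correspondence,
arXiv:2211.06868.

\bibitem{Mane}
R.~Ma\~n\'e,
Quasi-Anosov diffeomorphisms and hyperbolic manifolds,
{\em Trans. Amer. Math. Soc.} 229 (1977), 351--370.

\bibitem{Mat2018}
K.~Matsue,
On blow-up solutions of differential equations with Poincar\'e-type compactifications,
{\em SIAM J. Appl. Dyn. Syst.} 17 (2018), 2249--2288.

\bibitem{Mat}
K.~Matsue,
Blow-up behavior for ODEs with normally hyperbolic nature in dynamics at infinity,
{\em SIAM J. Appl. Dyn. Syst.} 24 (2025), 415--456; arXiv:2307.09201.

\bibitem{MatNA}
K.~Matsue,
A simple description of blow-up solutions through dynamics at infinity in nonautonomous ODEs,
arXiv:2504.02718.

\bibitem{MatOsc}
K.~Matsue,
On algebraic-dynamical correspondence of oscillatory blow-up solutions for ODEs,
arXiv:2610.05354.

\bibitem{MT}
K.~Matsue and A.~Takayasu,
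Numerical validation of blow-up solutions with quasi-homogeneous compactifications,
arXiv:1707.05936.

\bibitem{SS}
R.~J. Sacker and G.~R. Sell,
A spectral theory for linear differential systems,
{\em J. Differential Equations} 27 (1978), 320--358.

\bibitem{Simon}
L.~Simon,
Asymptotics for a class of non-linear evolution equations, with applications to geometric problems,
{\em Ann. of Math.} 118 (1983), 525--571.

\end{thebibliography}

\appendix
\section{Discussion: condition (R) and the dichotomy spectrum}
\label{sec-app}

Theorem \ref{thm-NH} makes (R) unnecessary for the rate, but (R) still determines the constant $\bar c$.
In \cite[Proposition B.12]{Mat} it is deduced from a discrete spectrum, assuming also a trivial normal bundle, $C^4$ smoothness and non-resonance.
These three assumptions can be dropped.

We use the spectral theorem of Sacker and Sell \cite{SS} in the following form.
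Suppose that a linear skew-product flow $\Phi^\sigma$ over a compact connected base has finite dichotomy spectrum $\{\lambda_1,\dots,\lambda_m\}$.
Then the bundle is a sum of continuous invariant subbundles $E_j$ such that, for every $\epsilon>0$,
\begin{equation}
\label{spec}
\|\Phi^\sigma|_{E_j}\|\le C_\epsilon\, e^{\lambda_j\sigma+\epsilon|\sigma|}\qquad(\sigma\in\R).
\end{equation}

\begin{prop}
In the setting of Theorem \ref{thm-NH}, suppose that $\|\x(\tau)-\varphi^\tau\z\|\to0$ for some $\z\in M$.
Suppose also that $D\varphi^\sigma|_{E^s}$ has finite dichotomy spectrum over the closure of the orbit of $\z$.
Then {\rm(R)} holds.
\end{prop}

\begin{proof}
By \eqref{wdot} and the uniform continuity of $G$ near $M$, we have $\ln\kappa(\tau)=\Gamma(\tau,\z)+o(\tau)$.
By \eqref{tangent}, the covector
\[
\xi_\tau=dw_\z\circ\big(D\varphi^{\tau}(\z)\big)^{-1}=e^{\Gamma(\tau,\z)}\,dw_{\varphi^\tau\z}
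\]
has norm $\asymp e^{\Gamma(\tau,\z)}$.
It vanishes on $E^c$, and its norm on $E^u$ is $O(e^{-\mu\tau})$.

Write $E^s=\bigoplus_jE_j$ as in \eqref{spec}; then $\lambda_j\le-\mu$.
If $dw_\z$ vanishes on $E_j$, so does $\xi_\tau$.
Otherwise \eqref{spec} with $\sigma=\pm\tau$ shows that $\xi_\tau|_{E_j}$ has norm $e^{-\lambda_j\tau+o(\tau)}$.
The second case occurs for some $j$, since otherwise $\kappa(\tau)$ would tend to $0$.
The norm of $\xi_\tau$ is comparable to the largest norm of its restrictions.
Hence $\ln\kappa(\tau)=\lambda\tau+o(\tau)$, where $\lambda=\max\{-\lambda_j\mid dw_\z|_{E_j}\ne0\}>0$.
This is (R).
\end{proof}

\end{document}
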